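\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.2cm, right=3.2cm, bottom=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sh}{\mathcal{O}}
\newcommand{\Lda}{\Lambda_\Gamma^{\infty,rad}}
\newcommand{\dinf}{\delta_\Gamma^\infty}
\newcommand{\bX}{\partial_\infty X}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Geodesics that diverge on average]{A short proof of the dimension formula for geodesics that diverge on average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
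Riquelme and Velozo proved that, on a non-elementary complete manifold of pinched negative curvature, the directions that are recurrent and diverge on average form a set whose Hausdorff dimension is the entropy at infinity. We give a short, self-contained proof. The upper bound reduces to a geometric series, and the lower bound to a count of words that needs no separation of orbit points. The argument applies to all proper CAT$(-1)$ spaces.
\end{abstract}

\maketitle

\section{Introduction}

The size of a limit set is governed by the growth of orbits. For geometrically finite Kleinian groups, Sullivan \cite{su} identified the Hausdorff dimension of the limit set with the critical exponent. Bishop and Jones \cite{bj} showed that the identity holds for all non-elementary Kleinian groups once the limit set is replaced by its radial part, and Paulin \cite{pau} carried their result over to variable curvature. By the work of Otal and Peign\'e \cite{op}, the same number is the topological entropy of the geodesic flow.

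On a non-compact manifold, some of the orbit growth is produced in the ends. This part is measured by the \emph{entropy at infinity} \cite{st,gst}. Riquelme and Velozo \cite{rv} discovered that it too is a Hausdorff dimension. The purpose of this article is to give a short and elementary proof of their theorem.

\subsection{Statements of the main results}
Let $\M=\widetilde\M/\Gamma$ be a complete Riemannian manifold with sectional curvatures in $[-b^2,-1]$, where $\widetilde\M$ is the universal cover. We call $\M$ non-elementary if the limit set of $\Gamma$ is infinite. Write $(g_t)$ for the geodesic flow on $T^1\M$.

\begin{definition}\label{def:da}
A vector $v\in T^1\M$ is {\bf recurrent} if $g_tv$ lies in some fixed compact set at arbitrarily large times $t$. It {\bf diverges on average} if $\Leb\{t\in[0,T]:g_tv\in W\}=o(T)$ as $T\to\infty$, for each compact $W\subseteq T^1\M$.
\end{definition}

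Fix $o\in\widetilde\M$. The \emph{diverging on average radial limit set} $\Lda$ consists of the points $\xi\in\partial_\infty\widetilde\M$ such that the initial vector of the ray $[o,\xi)$ projects to a vector with both properties. The entropy at infinity $\dinf$ is defined in Section \ref{ss:crit}. Hausdorff dimension, written $\HD$, always refers to the Gromov--Bourdon visual metric.

\begin{theorem}[{\cite{rv}}]\label{thm:rv}
If $\M$ is non-elementary, then $\HD(\Lda)=\dinf$.
\end{theorem}

Our argument uses neither the smooth structure nor the lower curvature bound, and it allows torsion. We therefore prove the following statement, in which $\Lda$ and $\dinf$ are defined in the same way (see Sections \ref{ss:lim} and \ref{ss:crit}).

\begin{theorem}\label{thm:main}
Let $X$ be a proper CAT$(-1)$ space, and let $\Gamma$ be a discrete group of isometries of $X$ that fixes no point of $\bX$. Then
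\[
\HD(\Lda)=\dinf.
\]
\end{theorem}

Theorem \ref{thm:rv} is the case $X=\widetilde\M$, because a discrete group that fixes a point of $\partial_\infty\widetilde\M$ has at most two limit points (see \cite{bow}).

\subsection{Motivation and previous works}
An early result of this kind is Good's theorem \cite{good}: the continued fractions whose partial quotients tend to infinity form a set of dimension $1/2$, which is the entropy at infinity of the modular surface. Divergence on average has since been studied for the Teichm\"uller flow \cite{masur,am}, for homogeneous flows \cite{kp,kklm,dfsu} and for countable Markov shifts \cite{itv}. The only earlier proof of Theorem \ref{thm:rv} that we know is the original one, and we now compare the two.

The upper bound in \cite{rv} rests on a counting theorem of Gou\"ezel, Schapira and Tapie \cite[Theorem 5.1]{gst} for geodesics that spend little time near a compact set. We keep the idea, which underlies that theorem, of cutting a geodesic into excursions, but we need no counting estimate. If the cuts are at least one unit of time apart, then a ray that diverges on average is cut only $o(T)$ times before time $T$. A constant factor per excursion is then harmless, and the covering sum becomes a geometric series, much as for continued fractions.

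For the lower bound we follow \cite{rv} in concatenating long excursions, with each length repeated many times. This scheme descends from \cite{bj}, and related constructions appear in work of Mj and Yang \cite{my} and of Choi \cite{choi} on other limit sets. These constructions arrange that distinct words give distinct points. In \cite{rv} this is done by confining the excursions to two cones, controlling angles, passing to separated subsets and building nested families of disjoint balls. We omit all four steps. The excursions are joined by a weak form of Yang's extension lemma \cite{yang}, and the coding is allowed to be non-injective. By discreteness, the ambiguity is at most a constant factor per excursion, and this is harmless for the same reason as in the upper bound.

The auxiliary lemmas in Sections \ref{sec:prel} and \ref{sec:rays} are versions of known facts, and we prove all of them. Apart from the basic theory of CAT$(-1)$ spaces and of Hausdorff dimension, no outside result is used.

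\section{Preliminaries}\label{sec:prel}

From now on $X$ and $\Gamma$ are as in Theorem \ref{thm:main}, and $o\in X$ is a base point. Balls $B(x,r)$ are closed. We write $|\gamma|=d(o,\gamma o)$ and $F_r=\{\gamma\in\Gamma:|\gamma|\le r\}$. Each $F_r$ is finite, and $\Gamma K$ is closed whenever $K\subseteq X$ is compact.

\subsection{Boundary at infinity}
Let $[z,x]_t$ be the point of the segment $[z,x]$ at distance $t$ from $z$. For $\xi\in\bX$, let $\xi(t)$ be the point of the ray $[o,\xi)$ at distance $t$ from $o$. The space $X\cup\bX$ is compact, and isometries of $X$ extend to homeomorphisms of it. A sequence $(x_n)$ in $X$ converges to $\xi$ when $d(o,x_n)\to\infty$ and $[o,x_n]_t\to\xi(t)$ for every $t$ (see \cite[Chapter II.8]{bh}).

The Gromov product $\langle x,y\rangle_z=\frac12\big(d(z,x)+d(z,y)-d(x,y)\big)$ satisfies
\begin{equation}\label{eq:gp}
d(z,x)-d(x,y)\le\langle x,y\rangle_z\le\min\{d(z,x),d(z,y)\}.
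\end{equation}
By the triangle inequality, $\langle\xi(t),\eta(t')\rangle_o$ is non-decreasing in $t$ and in $t'$. Its limit is denoted by $\langle\xi,\eta\rangle_o$, and $d_o(\xi,\eta)=e^{-\langle\xi,\eta\rangle_o}$ is the Gromov--Bourdon visual metric on $\bX$ \cite[Theorem 2.5.1]{bou}.

The \emph{shadow} $\Sh(x,r)$ is the set of $\xi\in\bX$ such that $[o,\xi)$ meets $B(x,r)$. If $\xi(t)$ and $\eta(t')$ lie in $B(x,r)$, then $\langle\xi(t),\eta(t')\rangle_o\ge d(o,x)-2r$. Hence
\begin{equation}\label{eq:shadow}
\diam\Sh(x,r)\le e^{2r-d(o,x)}.
\end{equation}
All the remaining geometry comes from one standard comparison estimate.

\begin{lemma}\label{lem:cat}
If $x,y,z\in X$ and $0\le t\le\min\{d(z,x),d(z,y)\}$, then
\[
d([z,x]_t,[z,y]_t)\le e^{t-\langle x,y\rangle_z}.
\]
\end{lemma}
\begin{proof}
We may assume $t>0$. Put $a=d(z,x)$, $b=d(z,y)$ and $p=\langle x,y\rangle_z$. Let $\theta$ be the angle at the vertex corresponding to $z$ in a comparison triangle in $\mathbb H^2$. The half-angle form of the hyperbolic law of cosines gives
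\[
\sin^2(\theta/2)=\frac{\sinh(a-p)\sinh(b-p)}{\sinh a\,\sinh b}\le e^{-2p}.
\]
The distance $c$ between the comparison points of $[z,x]_t$ and $[z,y]_t$ satisfies $\sinh(c/2)=\sinh t\,\sin(\theta/2)$. Thus $d([z,x]_t,[z,y]_t)\le c\le 2\sinh(c/2)\le e^{t-p}$.
\end{proof}

Taking $z=o$ and letting $x,y$ tend to infinity along two rays, we obtain
\begin{equation}\label{eq:rays}
d(\xi(t),\eta(t))\le e^t\,d_o(\xi,\eta)\qquad(\xi,\eta\in\bX,\ t\ge0).
\end{equation}

\begin{corollary}\label{cor:quad}
Suppose $d(u,u')\le r$ and $d(v,v')\le r$. If $z\in[u,v]$ is at distance at least $r$ from both $u$ and $v$, then $z$ is within distance $2$ of $[u',v']$.
\end{corollary}
\begin{proof}
Let $t=d(u,z)$. By \eqref{eq:gp}, $\langle v,v'\rangle_u\ge d(u,v)-r\ge t$, so Lemma \ref{lem:cat} puts $z$ within $1$ of $w=[u,v']_t$. Likewise $\langle u,u'\rangle_{v'}\ge d(v',u)-r\ge d(v',w)$, so $w$ is within $1$ of $[v',u']$.
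\end{proof}

\subsection{Limit sets}\label{ss:lim}
For $\xi\in\bX$, put
\[
\tau_\xi(R,T)=\Leb\{t\in[0,T]:d(\xi(t),\Gamma o)\le R\}.
\]
We define $\Lda$ as the set of $\xi\in\bX$ such that
\[
\liminf_{t\to\infty}d(\xi(t),\Gamma o)<\infty\qquad\text{and}\qquad\lim_{T\to\infty}\frac{\tau_\xi(R,T)}{T}=0\quad\text{for all }R>0.
\]
For a manifold this agrees with the definition in the introduction. Indeed, the unit vectors based within distance $R$ of the image of $o$ form a compact subset of $T^1\M$, and every compact subset of $T^1\M$ lies in one of these.

\subsection{Critical exponents and entropy}\label{ss:crit}
The critical exponent of a subset $A\subseteq\Gamma$ is
\[
\delta(A)=\inf\Big\{s>0:\sum_{a\in A}e^{-s|a|}<\infty\Big\}\in[0,\infty].
\]
It is unchanged if $A$ is multiplied on either side by a non-empty finite set.

\begin{definition}[\cite{st,cdst}]\label{def:entropy}
For a non-empty compact set $K\subseteq X$, let $\Gamma_K$ be the set of $a\in\Gamma$ such that $[x,ay]\cap\Gamma K\subseteq K\cup aK$ for some $x,y\in K$. The {\bf entropy at infinity} is $\dinf=\inf_K\delta(\Gamma_K)$.
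\end{definition}

We call the elements of $\Gamma_K$ \emph{excursions}, and abbreviate $\Gamma_{B(o,R)}$ to $\Gamma_R$. Directly from the definition,
\begin{equation}\label{eq:cut}
u\in gK,\quad v\in hK,\quad [u,v]\cap\Gamma K\subseteq\{u,v\}\quad\Longrightarrow\quad g^{-1}h\in\Gamma_K.
\end{equation}
In the other direction, a segment that follows an excursion can go deep into $\Gamma K$ only near its ends.

\begin{lemma}\label{lem:exc}
Let $K\subseteq B(o,r)$ be compact, and let $a\in\Gamma_K$, $u\in B(o,r)$ and $v\in B(ao,r)$. If $z\in[u,v]$ and $B(z,2)\subseteq\Gamma K$, then $z$ is within $2r+2$ of $u$ or of $v$.
\end{lemma}
\begin{proof}
Take $x,y\in K$ as in Definition \ref{def:entropy}, so that $d(u,x)\le2r$ and $d(v,ay)\le 2r$. We may assume that $z$ is at least $2r$ away from both $u$ and $v$. Corollary \ref{cor:quad} then gives $z'\in[x,ay]$ with $d(z,z')\le2$. Since $z'\in\Gamma K$, we have $z'\in K\cup aK$. So $z'$ is within $2r$ of $u$ or of $v$.
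\end{proof}

The next lemma is a form of \cite[Proposition 7.9]{st}. Its only role is to let us work with balls.

\begin{lemma}\label{lem:mono}
Let $K,K'$ be non-empty compact sets such that $\Gamma K$ contains the closed $2$-neighborhood of $K'$. Then $\delta(\Gamma_K)\le\delta(\Gamma_{K'})$. In particular, $\dinf=\lim_{R\to\infty}\delta(\Gamma_R)$.
\end{lemma}
\begin{proof}
Fix $z\in K'$ and $r$ with $K\cup K'\subseteq B(o,r)$, and let $a\in\Gamma_K$. By Lemma \ref{lem:exc}, each point of $[z,az]\cap\Gamma K'$ is within $2r+2$ of $z$ or of $az$. Let $u$ be the last such point within $2r+2$ of $z$. Let $v$ be the first point of $[u,az]\cap\Gamma K'$ within $2r+2$ of $az$. Then $[u,v]\cap\Gamma K'=\{u,v\}$, and $u\in gK'$, $v\in ahK'$ for some $g,h\in F_{4r+2}$. By \eqref{eq:cut}, $g^{-1}ah\in\Gamma_{K'}$. Hence $\Gamma_K\subseteq F_{4r+2}\,\Gamma_{K'}\,F_{4r+2}$.
\end{proof}

In \cite{st,rv} the infimum defining $\dinf$ runs only over suitable compact lifts $K$ (``nice preimages'') of compact domains of $\M$ with piecewise $C^1$ boundary. Every compact subset of $\widetilde\M$ lies in $\Gamma K$ for such a $K$, so Lemma \ref{lem:mono} shows that this gives the same number.

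\subsection{Hausdorff dimension}
We use three textbook facts about subsets $E$ of $\bX$ (see \cite{fal}), with the convention $\HD(\emptyset)=0$. The dimension of a countable union is the supremum of the dimensions. If $E$ has countable covers $(U_i)$ with $\sum_i(\diam U_i)^s$ arbitrarily small, then $\HD(E)\le s$. Finally, the \emph{mass distribution principle} states that $\HD(E)\ge s$ if $E$ carries a Borel probability measure giving mass at most $r^s$ to every ball of sufficiently small radius $r$.

\section{Piecewise geodesic rays}\label{sec:rays}

The first lemma of this section joins two segments with bounded backtracking. It is a weak version of the extension lemma of \cite{yang}, in the spirit of \cite{ams}, and it is the only place where we use the absence of a fixed point.

\begin{lemma}\label{lem:ext}
There is $C\ge1$ such that, for all $x,y\in X$, some $f\in F_C$ satisfies $\langle x,fy\rangle_o\le C$.
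\end{lemma}
\begin{proof}
Otherwise there are $x_n,y_n\in X$ with $\langle x_n,fy_n\rangle_o>n$ for all $f\in F_n$. Taking $f=\mathrm{id}$ shows that both sequences leave every bounded set. Along a subsequence, $x_n\to\xi$ and $y_n\to\eta$ with $\xi,\eta\in\bX$. For each $f\in\Gamma$ we have $fy_n\to f\eta$ and $\langle x_n,fy_n\rangle_o\to\infty$, so Lemma \ref{lem:cat} gives $f\eta=\xi$. Thus $\Gamma$ fixes $\eta$, a contradiction.
\end{proof}

The second lemma takes the place of the local-to-global principle for quasi-geodesics.

\begin{lemma}\label{lem:ray}
Let $(x_n)_{n\ge0}$ be a sequence in $X$ and put $t_n=d(o,x_n)$. Suppose that $t_{n+1}\ge t_n+1$ and $\langle x_n,x_{n+1}\rangle_o\ge t_n-C$ for all $n$. Then $(x_n)$ converges to a point $\xi\in\bX$, and $d(\xi(t_n),x_n)\le2e^C$ for all $n$.
\end{lemma}
\begin{proof}
For $t\le t_n$, Lemma \ref{lem:cat} gives
\[
\sum_{m\ge n}d([o,x_m]_t,[o,x_{m+1}]_t)\le\sum_{m\ge n}e^{C+t-t_m}\le 2e^{C}.
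\]
So the segments $[o,x_m]$ converge pointwise to a ray $[o,\xi)$. The case $t=t_n$ is the stated bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The upper bound}
We may assume $\dinf<\infty$. Fix $s>\dinf$ and $\varepsilon>0$. By Lemma \ref{lem:mono}, $\delta(\Gamma_R)<s$ for all large integers $R$. Let $\Lambda_R$ be the set of $\xi\in\Lda$ whose ray meets $\Gamma B(o,R)$ at arbitrarily large times. These sets increase with $R$, and their union is $\Lda$. It therefore suffices to show that $\HD(\Lambda_R)\le s+\varepsilon$ whenever $\delta(\Gamma_R)<s$.

Fix such an $R$, and put
\[
A=F_{2R+1}\Gamma_R,\qquad P=\sum_{a\in A}e^{-s|a|}<\infty.
\]
Call a word $(a_1,\dots,a_k)$ with letters in $A$ \emph{good} if
\begin{equation}\label{eq:good}
e^{-(s+\varepsilon)|a_1\cdots a_k|}\le(2P)^{-k}\,e^{-s(|a_1|+\dots+|a_k|)}.
\end{equation}

\begin{lemma}\label{lem:good}
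If $\xi\in\Lambda_R$, then for every large $k$ there is a good word $(a_1,\dots,a_k)$ with $\xi\in\Sh(a_1\cdots a_ko,R)$.
\end{lemma}
\begin{proof}
The set $Z=\{t\ge0:d(\xi(t),\Gamma o)\le R\}$ is closed and unbounded, and it contains $0$. Put $t_0=0$ and $t_k=\min\big(Z\cap[t_{k-1}+1,\infty)\big)$. Choose $\gamma_k\in\Gamma$ with $d(\xi(t_k),\gamma_ko)\le R$ and $\gamma_0=\mathrm{id}$, and set $a_k=\gamma_{k-1}^{-1}\gamma_k$. Then $\gamma_k=a_1\cdots a_k$ and $\xi\in\Sh(\gamma_ko,R)$.

To see that $a_k\in A$, let $t=\max\big(Z\cap[t_{k-1},t_{k-1}+1]\big)$ and choose $g\in\Gamma$ with $d(\xi(t),go)\le R$. Then $\gamma_{k-1}^{-1}g\in F_{2R+1}$. No point of $Z$ lies strictly between $t$ and $t_k$, so $g^{-1}\gamma_k\in\Gamma_R$ by \eqref{eq:cut}.

The intervals $[t_i,t_i+1]$, $0\le i<k$, lie in $[0,t_k]$ and have disjoint interiors. On each of them the ray is within $R+1$ of $\Gamma o$. Divergence on average therefore gives
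\[
k\le\tau_\xi(R+1,t_k)=o(t_k).
\]
Since $|a_i|\le t_i-t_{i-1}+2R$, it follows that
\[
k\log(2P)+s\sum_{i=1}^k|a_i|\le k\log(2P)+s(t_k+2Rk)=(s+o(1))\,t_k.
\]
As $|\gamma_k|\ge t_k-R$, inequality \eqref{eq:good} holds for all large $k$.
\end{proof}

\begin{proof}[Proof of the bound $\HD(\Lda)\le\dinf$]
For every $m$, the shadows $\Sh(a_1\cdots a_ko,R)$ of the good words of length $k\ge m$ cover $\Lambda_R$, by Lemma \ref{lem:good}. By \eqref{eq:shadow} and \eqref{eq:good}, the sum of their diameters to the power $s+\varepsilon$ is at most
\[
e^{2R(s+\varepsilon)}\sum_{k\ge m}(2P)^{-k}P^k=e^{2R(s+\varepsilon)}\,2^{1-m}.
\]
This tends to $0$ as $m\to\infty$, so $\HD(\Lambda_R)\le s+\varepsilon$.
\end{proof}

\subsection{The lower bound}
We may assume $\dinf>0$. Fix $0<s<\dinf$. We construct a compact set $E\subseteq\Lda$ with $\HD(E)\ge s$. Let $C$ be the constant of Lemma \ref{lem:ext}, and put $D=2e^C$.

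\subsubsection{Large collections of excursions}
For each integer $R\ge1$ we have $\delta(\Gamma_R)>s$. Hence there is an integer $\ell(R)\ge4CR^2$ such that
\[
W(R)=\{a\in\Gamma_R:\ell(R)\le|a|<\ell(R)+1\}
\]
has at least $e^{s\ell(R)}$ elements. (Otherwise $\sum_{a\in\Gamma_R}e^{-s'|a|}$ would converge for every $s'>s$.)

Let $(R_n)_{n\ge1}$ be the non-decreasing sequence in which each integer $R\ge1$ occurs exactly $\ell(R+1)$ times. Put
\[
W_n=W(R_n),\qquad \ell_n=\ell(R_n),\qquad L_n=\ell_1+\dots+\ell_n.
\]
Then $R_n\to\infty$ and $\ell_n\ge R_n^2$. Moreover $\ell_n\le n$ as soon as $R_n\ge2$, because the value $R_n-1$ has already occurred $\ell_n$ times. Consequently
\begin{equation}\label{eq:slow}
n\le R_1+\dots+R_n=o(L_n)\qquad\text{and}\qquad L_{n+1}\sim L_n.
\end{equation}

\subsubsection{A compact set at infinity}
For each pair $\gamma,a\in\Gamma$, use Lemma \ref{lem:ext} to fix $f=f(\gamma,a)\in F_C$ with $\langle\gamma^{-1}o,fao\rangle_o\le C$. Given $\omega=(a_n)\in\prod_{n\ge1}W_n$, define
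\[
\gamma_0=\mathrm{id},\qquad f_n=f(\gamma_{n-1},a_n),\qquad\gamma_n=\gamma_{n-1}f_na_n,\qquad t_n=|\gamma_n|.
\]
Note that $\gamma_n$ and $t_n$ depend only on $a_1,\dots,a_n$. The choice of $f_n$ and the triangle inequality give
\[
|f_na_n|-2C\le t_n-t_{n-1}\le|f_na_n|.
\]
The left inequality says that $\langle\gamma_{n-1}o,\gamma_no\rangle_o\ge t_{n-1}-C$. Since $\ell_n-C\le|f_na_n|\le\ell_n+2C$, we also get
\begin{equation}\label{eq:step}
|t_n-t_{n-1}-\ell_n|\le3C,\qquad\text{and hence}\qquad|t_n-L_n|\le3Cn.
\end{equation}
In particular $t_n\ge t_{n-1}+1$. By Lemma \ref{lem:ray}, the points $\gamma_no$ converge to some $\xi_\omega\in\bX$, and
\begin{equation}\label{eq:close}
d(\xi_\omega(t_n),\gamma_no)\le D\qquad\text{for all }n.
\end{equation}
Sequences with the same first $n$ terms give points of one shadow $\Sh(\gamma_no,D)$, whose diameter is at most $e^{2D-n}$. So $\omega\mapsto\xi_\omega$ is continuous, and its image $E$ is compact.

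\begin{proposition}\label{prop:inside}
$E\subseteq\Lda$.
\end{proposition}
\begin{proof}
Let $\xi=\xi_\omega$. Recurrence follows from \eqref{eq:close}. Fix $R>0$, and let $n$ be so large that $R_n\ge\max\{R+2,C+D\}$. By \eqref{eq:close}, the isometry $(\gamma_{n-1}f_n)^{-1}\in\Gamma$ sends $\xi(t_{n-1})$ into $B(o,R_n)$ and $\xi(t_n)$ into $B(a_no,R_n)$. Apply Lemma \ref{lem:exc} with $K=B(o,R_n)$ and $r=R_n$. It shows that if $t\in[t_{n-1},t_n]$ and $d(\xi(t),\Gamma o)\le R$, then $t$ is within $2R_n+2$ of $t_{n-1}$ or of $t_n$. Summing over these intervals and using \eqref{eq:slow}, we obtain
\[
\tau_\xi(R,t_n)\le O(1)+\sum_{k=1}^n(4R_k+4)=o(L_n).
\]
By \eqref{eq:slow} and \eqref{eq:step}, $t_{n-1}\sim L_n$. Thus, for $t_{n-1}\le T\le t_n$, we have $\tau_\xi(R,T)/T\le\tau_\xi(R,t_n)/t_{n-1}\to0$.
\end{proof}

\subsubsection{A measure and the bound on the dimension}
Give each $W_n$ the uniform probability measure. Let $\mu$ be the image of the product measure under $\omega\mapsto\xi_\omega$.

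\begin{proposition}\label{prop:dim}
$\HD(E)\ge s$.
\end{proposition}
\begin{proof}
Let $\beta\subseteq\bX$ be a ball with center $\eta$ and small radius $r$. Let $n$ be the largest integer with $L_n+3Cn\le\log(1/r)$. By \eqref{eq:slow}, $L_n\sim\log(1/r)$ as $r\to0$.

Suppose that $\xi_\omega\in\beta$ and $1\le k\le n$. Then $t_k\le\log(1/r)$ by \eqref{eq:step}, so $d(\xi_\omega(t_k),\eta(t_k))\le1$ by \eqref{eq:rays}. Together with \eqref{eq:close} and \eqref{eq:step}, this gives
\[
d\big(\gamma_ko,\ \eta(t_{k-1}+\ell_k)\big)\le D',\qquad\text{where }D'=D+1+3C.
\]
The point $\eta(t_{k-1}+\ell_k)$ is determined by $\eta$ and $a_1,\dots,a_{k-1}$. A ball of radius $D'$ in $X$ contains $\gamma o$ for at most $\#F_{2D'}$ elements $\gamma\in\Gamma$. So once $a_1,\dots,a_{k-1}$ are given, there are at most $\#F_{2D'}$ possibilities for $\gamma_k$, and at most $N=\#F_C\cdot\#F_{2D'}$ possibilities for $a_k=f_k^{-1}\gamma_{k-1}^{-1}\gamma_k$.

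It follows that the sequences $\omega$ with $\xi_\omega\in\beta$ have at most $N^n$ different initial words $(a_1,\dots,a_n)$. Each initial word has probability at most $e^{-sL_n}$. Since $n=o(L_n)$, we conclude that
\[
\mu(\beta)\le N^ne^{-sL_n}=r^{s-o(1)}\qquad\text{as }r\to0,
\]
uniformly in $\eta$. By the mass distribution principle, $\HD(E)\ge s-\varepsilon$ for every $\varepsilon>0$.
\end{proof}

Propositions \ref{prop:inside} and \ref{prop:dim} give $\HD(\Lda)\ge s$ for every $s\in(0,\dinf)$. This completes the proof of Theorem \ref{thm:main}, and with it the proof of Theorem \ref{thm:rv}.\qed

\end{document}
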